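\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fP}{\mathfrak{P}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A structure theorem for primitive association\\ schemes of small modular rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanaki and Ponomarenko bounded the order of a primitive association scheme $(X,S)$ in terms
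of the size of a finite field $F$ and the least rank $r$ of a nonconstant matrix in the
adjacency algebra $FS$. We prove bounds in which the size of the field plays no role.
If $k$ is any nontrivial valency, then all valencies are at most $(k+1)^{r^3}$, and either
$|X|\le(k+1)^{5r^5}$ or the scheme comes from a subgroup of $\GL_r(F)$. The algebra $FS$
need not be commutative or semisimple. We deduce analogues, for primitive schemes, of the
theorems of Larsen--Pink and Brauer--Feit on finite linear groups in characteristic~$p$.
\end{abstract}

\section{Introduction}

Let $(X,S)$ be an association scheme with $|X|\ge2$, and let $FS$ be its adjacency algebra
over a field~$F$ (the definitions are collected in the Appendix). Following \cite{HP09}, put
$$
\rk_{\min}(F,S)=\min\{\rk(A):\ A\in FS\setminus FJ\},
$$
where $J$ is the all-one matrix. For $F=\C$ this is the least multiplicity $m_{\min}$ of a
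non-principal irreducible representation of $\C S$.
\medskip

The classical absolute bound \cite{BI84} estimates the order of a primitive symmetric scheme
through $m_{\min}$ and $|S|$. The dependence on $|S|$ has been removed for symmetric schemes
with a multiplicity three \cite{BB06} and for $Q$-polynomial schemes with first multiplicity
at least three \cite{MW09}. For an arbitrary primitive scheme, Hanaki and Ponomarenko
\cite{HP09} proved that $|X|\le(q^r-1)/(q-1)$ when $r=\rk_{\min}(\F_q,S)>1$. This says little
when $q$ is large, and it leaves open what a primitive scheme with small $r$ looks like.

For a finite subgroup of $\GL_r(F)$ the corresponding question is answered by the theorems of
Jordan, Brauer--Feit \cite{BF66} and Larsen--Pink \cite{LP11}. A scheme, however, need not
have any nontrivial automorphism. Our main result supplies the group as soon as the order
exceeds a fixed power of one valency.

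\begin{theorem}\label{main}
Let $(X,S)$ be a primitive scheme, $F$ an arbitrary field and $r=\rk_{\min}(F,S)$. Let $k$ be
the valency of any nonreflexive basis relation. Then the following statements hold:
\begin{enumerate}
\item[{\rm(1)}] every valency of $(X,S)$ is at most $(k+1)^{r^3}$;
\item[{\rm(2)}] either
$$
|X|\le(k+1)^{5r^5},
$$
or $(X,S)$ is schurian and separable. In the latter case it is the scheme of a primitive
permutation group isomorphic to a subgroup of $\GL_r(F)$.
\end{enumerate}
\end{theorem}

Babai conjectured that the largest valency of a primitive scheme is bounded by a function of
the smallest nontrivial one (see \cite[Conjecture~11.1]{BDKM}). This is a combinatorial form
of the Sims conjecture, proved for groups in \cite{CPSS}, and as far as we know it is open.
Statement~(1) proves it, with a polynomial function, for the schemes in which
$\rk_{\min}(F,S)$ is bounded for some field~$F$.

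The valency cannot be dropped from statement~(2), as the next example shows. Its properties
are verified in Section~\ref{sec:example}.

\begin{example}\label{nonschurian}
Let $q>5$ be an odd prime power with $q\equiv2\pmod 3$. Put $X=\F_q^4$ and
$f(x_1,x_2,y_1,y_2)=x_1y_1^3+x_2y_2^3$. Partition the pairs of distinct points $u,v\in X$
according to the value $f(u-v)$. Together with the diagonal, the classes form a primitive
non-schurian scheme with $\rk_{\min}(\F_q,S)\le14$. Its order is $q^4$ and its least
nontrivial valency is $q^3-q$.
\end{example}

We say that a primitive scheme is {\em $r$-monomial} if it is the scheme of a group $G$ having
a regular normal elementary abelian subgroup $V$ of rank at most~$r$ such that $G/V$ embeds
in $\sym(r)$. Its valencies are then at most $r!$. Theorem~\ref{main} and the Larsen--Pink
theorem give the following description.

\begin{corollary}\label{LP}
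For every $r$ there is a constant $\gamma(r)$ with the following property. In the notation of
Theorem~\ref{main}, let $F$ have characteristic $p>0$ and let $|X|>(k+1)^{\gamma(r)}$. Then
one of the following holds:
\begin{enumerate}
\item[{\rm(1)}] $(X,S)$ is $r$-monomial and $p$ does not divide $|X|$;
\item[{\rm(2)}] $(X,S)$ is the scheme of an affine primitive group of $p$-power degree;
\item[{\rm(3)}] $(X,S)$ is the scheme of a primitive group having a transitive normal subgroup
which is a direct product of simple groups of Lie type in characteristic~$p$.
\end{enumerate}
\end{corollary}

\begin{example}
All three cases occur with $r$ and $k$ bounded and $|X|$ arbitrarily large. Let $F$ be
algebraically closed and let $\ell$ be a large prime. Take the cyclotomic scheme on $\F_\ell$
defined by a subgroup $H\le\F_\ell^\times$ of order~$k$. If $\ell\ne p$, then $FS$ contains the
matrix $(\sum_{h\in H}\zeta^{h(x-y)})$ of rank~$k$, where $\zeta$ is a primitive $\ell$th root
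of unity. If $\ell=p$, it contains the matrix $((x-y)^k)$ of rank at most $k+1$. For the third
case let $q\ge4$ be a power of $p=2$, and let $\SL_2(q^\ell)$ act on the cosets of its maximal
subgroup $H=\SL_2(q)$. If $\sigma$ raises all entries to the power~$q$, then the matrix with
$(xH,yH)$-entry $\tr(x\sigma(x)^{-1}\sigma(y)y^{-1})$ lies in $FS\setminus FJ$ and has rank
at most~$4$.
\end{example}

In \cite{HP09} ranks in characteristic $p$ are compared with complex multiplicities under the
assumption that $FS$ is semisimple, and the non-semisimple case is left open. The next theorem
passes from characteristic $p$ to characteristic~$0$ without this assumption. The number $p^a$
in it takes the place of the order of a Sylow subgroup.

\begin{theorem}\label{lift}
Let $(X,S)$ be a scheme, $F$ a field of characteristic $p>0$ and $r=\rk_{\min}(F,S)$. Let $p^a$
be the highest power of $p$ that divides the cardinality of some basis relation. Then
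$m_{\min}\le M$, where
$$
M=(a+1)\binom{p^a+r-1}{r-1}.
$$
\end{theorem}

Brauer and Feit proved that a finite subgroup of $\GL_r(F)$ has an abelian normal subgroup whose
index is bounded in terms of $r$ and the order of a Sylow $p$-subgroup. From Theorems~\ref{main}
and~\ref{lift} we obtain the analogue for primitive schemes. It is an absolute bound that
depends on $r$ and $p^a$ only.

\begin{theorem}\label{BF}
In the notation of Theorem~\ref{lift}, let $(X,S)$ be primitive. Then either
$$
|X|\le3^{M(10r^5+3M)},
$$
or $(X,S)$ is $r$-monomial and $p$ does not divide $|X|$.
\end{theorem}

\begin{remark}
By Example~\ref{nonschurian} the bound must depend on $a$, even for fixed $p$ and bounded~$r$.
For groups, the bound in \cite{LP11} is polynomial in the order of a Sylow $p$-subgroup. We do
not know whether the bound in Theorem~\ref{BF} can be made polynomial in~$p^a$.
\end{remark}

The first part of Theorem~\ref{main} is proved in Section~\ref{sec:val}.
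Section~\ref{sec:dist} contains the main step: if $|X|$ is large, then any two points are
distinguished by almost all other points. In Section~\ref{sec:aut} we use this to construct
automorphisms, and we prove the second part and Corollary~\ref{LP}. Theorems~\ref{lift}
and~\ref{BF} are proved in Section~\ref{sec:lift}. No proof depends on the classification of
finite simple groups.

\begin{notation}
We put $n=|X|$ and write $\Delta$ for the diagonal of $X^2$. The basis relation containing
$(x,y)$ is denoted by $s(x,y)$. For $s\in S$, its transpose, valency and adjacency matrix are
$s^*$, $d_s$ and $A_s$, and $d_{\max}$ is the largest valency. A function on $X^2$ is called
{\em invariant} if it is constant on each basis relation. The set of unions of basis relations
is denoted by~$S^*$.
\end{notation}

\section{Valencies and matrix rank}\label{sec:val}

All claims of invariance below follow from this restatement of the definition of a scheme:
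if $s(x,z)=s(x',z')$, then there is a bijection $y\mapsto y'$ of $X$ such that
\begin{equation}\label{bij}
s(x,y)=s(x',y'),\qquad s(y,z)=s(y',z'),\qquad y\in X.
\end{equation}
We start with two known facts; for the second see \cite[Section~2]{HP09}.

\begin{lemma}\label{basic}
Let $(X,S)$ be a primitive scheme.
\begin{enumerate}
\item[{\rm(1)}] If $t\in S\setminus\{\Delta\}$ and $Z$ is a nonempty proper subset of $X$, then
there is a pair $(z,z')\in t$ with $z\in Z$ and $z'\notin Z$.
\item[{\rm(2)}] If $A\in FS\setminus FJ$, then the columns of $A$ are nonzero and pairwise
distinct, and so are its rows. The group $\Aut(X,S)$ embeds in $\GL_{\rk(A)}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence relation generated by $t$ lies in $S^*$, so it is $X^2$. All in-degrees and
out-degrees of $t$ are equal, so as many pairs of $t$ leave $Z$ as enter it. This proves~(1).

Every row and every column of $A$ contains all the values taken by the entries of~$A$. Hence
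none of them is constant. By \eqref{bij}, equality of columns is an equivalence relation in
$S^*$. It is not $X^2$, since the rows are not constant, so it is~$\Delta$. The same argument
applies to the transpose of~$A$. Finally, an automorphism commutes with $A$. So it acts on the
column space, and it permutes the columns in the same way as the points. This action is
faithful.
\end{proof}

Until the end of Section~\ref{sec:dist} we fix a primitive scheme $(X,S)$, a matrix
$A\in FS\setminus FJ$ of rank $r$, and a relation $s_0\in S\setminus\{\Delta\}$ of valency~$k$.
The row and the column of a point always refer to~$A$. Put
$$
b=(k+1)^r,\qquad L=(k+1)^{r^3}.
$$

Let $B_i(x)$ be the set of ends of directed $s_0$-paths of length at most $i$ starting at~$x$.
The relation $\{(x,v):v\in B_i(x)\}$ lies in $S^*$ and has valency at most $(k+1)^i$. Fix a
point $o$, and let $W_i$ be the span of the rows of the points of $B_i(o)$. Since
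$1=\dim W_0\le\dots\le\dim W_r\le r$, there is $\rho\le r-1$ such that
\begin{equation}\label{stall}
W_\rho=W_{\rho+1}.
\end{equation}
Write $B(x)=B_\rho(x)$ and $B'(x)=B_{\rho+1}(x)$, and define subsets of $F$ by
$$
T(x,z)=\{A_{v,z}:\ v\in B(x)\},\qquad T'(x,z)=\{A_{v,z}:\ v\in B'(x)\}.
$$
Both $T$ and $T'$ are invariant. We do not know that \eqref{stall} holds at points other
than~$o$. The proof of the next theorem extracts from it a counting statement, which does hold
at every point.

\begin{theorem}\label{fibres}
For every subset $Q$ of $F$, the relation $\{(x,z):T(x,z)=Q\}$ belongs to $S^*$ and has valency
at most~$L$.
\end{theorem}

\begin{proof}
The relation lies in $S^*$ because $T$ is invariant. We may assume that it is nonempty, so that
$|Q|\le(k+1)^{r-1}$. For each value $P$ of $T$, let $P^+$ be the union of the sets $T'(x,z)$ over
all pairs $(x,z)$ with $T(x,z)=P$. We claim that
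\begin{equation}\label{plus}
|P^+|\le(k+1)^{r^2}.
\end{equation}
By invariance it is enough to take the union over the pairs with $x=o$. By \eqref{stall}, the
rows of some $j\le r$ points of $B(o)$ span $W_{\rho+1}$. The entries of the column of $z$ at these
points lie in $P$, and they determine $T'(o,z)$. So at most $|P|^r\le(k+1)^{r(r-1)}$ different sets
$T'(o,z)$ occur. Each has at most $(k+1)^r$ elements, and \eqref{plus} follows.

Now fix $x$ and let $Y=\{z:T(x,z)=Q\}$. We shall find points $v_1,\dots,v_r$ with linearly
independent rows and the following property: for $z\in Y$ and each $i$, once
$A_{v_1,z},\dots,A_{v_{i-1},z}$ are given, there are at most $(k+1)^{r^2}$ possibilities for
$A_{v_i,z}$.

Begin with points of $B(x)$ whose rows form a basis for the span of the rows of $B(x)$. For
these points $A_{v_i,z}\in Q$, so the property holds. Suppose that this list has been extended to
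$v_1,\dots,v_i$ with $i<r$, and let $W$ be the span of their rows. Let $Z$ be the set of points
$y$ such that the rows of all points of $B(y)$ lie in~$W$. Then $x\in Z$ and $Z\ne X$. By
Lemma~\ref{basic} there is $(y,y')\in s_0$ with $y\in Z$ and $y'\notin Z$. Choose
$v_{i+1}\in B(y')\subset B'(y)$ whose row is not in~$W$. As $y\in Z$, the entries
$A_{v_1,z},\dots,A_{v_i,z}$ determine the set $P=T(y,z)$, and
$$
A_{v_{i+1},z}\in T'(y,z)\subset P^+.
$$
By \eqref{plus} the point $v_{i+1}$ has the required property.

The entries $A_{v_1,z},\dots,A_{v_r,z}$ determine the column of $z$, and hence $z$ itself by
Lemma~\ref{basic}. Therefore $|Y|\le(k+1)^{r^3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Since $T$ is invariant, every basis relation is contained in one of the relations of
Theorem~\ref{fibres}.
\end{proof}

\section{Distinguishing points by matrix entries}\label{sec:dist}

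A point $w$ {\em distinguishes} $y$ and $y'$ if $s(y,w)\ne s(y',w)$; this notion goes back to
Babai \cite{B81}. The {\em indistinguishing number} $c$ of the scheme is the maximum, over all
$y\ne y'$, of the number of points that do not distinguish $y$ and~$y'$.

\begin{theorem}\label{indist}
We have $c\le b^{4r-3}L\,n^{1-1/r^2}$.
\end{theorem}

For the proof we attach to each point $z$ two equivalence relations on $X$:
\begin{align*}
e_z&=\{(y,y'):\ s(y,z)=s(y',z)\},\\
f_z&=\{(y,y'):\ A_{y,z}=A_{y',z}\ \text{and}\ T(y,z)=T(y',z)\}.
\end{align*}
A relation from $S^*$ has the same valency as its transpose. So by Theorem~\ref{fibres} each class
of $f_z$ has at most $L$ points. Thus
\begin{equation}\label{ef}
e_z\subset f_z,\qquad |f_z|\le nL.
\end{equation}

Let $0<\alpha<1$. We call a nonempty set $C\subset X$ {\em $\alpha$-irreducible} if, for any
$v,v'\in X$, the equality $A_{v,z}=A_{v',z}$ holds either for all $z\in C$ or for at most
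$\alpha|C|$ points $z\in C$. Such a set is a finite substitute for an irreducible variety.

\begin{lemma}\label{irr}
There is an $\alpha$-irreducible set with at least $\alpha^{r-1}n$ points. If $C$ is
$\alpha$-irreducible and $\omega\in X^2$, then $\omega\in f_z$ either for all $z\in C$ or for at
most $b\alpha|C|$ points $z\in C$.
\end{lemma}

\begin{proof}
Start with $C=X$. If the definition fails for some $v,v'$, replace $C$ by the subset on which
$A_{v,z}=A_{v',z}$. More than $\alpha|C|$ points remain, and the dimension of the span of their
columns decreases. The columns are nonzero, so the process stops after at most $r-1$ steps.

Let $\omega=(y,y')$, and suppose that $\omega\notin f_{z_0}$ for some $z_0\in C$. If
$A_{y,z_0}\ne A_{y',z_0}$, we apply the definition to $y,y'$. Otherwise
$T(y,z_0)\ne T(y',z_0)$. Interchanging $y$ and $y'$ if necessary, we find $v\in B(y)$ such that
$A_{v,z_0}\ne A_{v',z_0}$ for all $v'\in B(y')$. If $\omega\in f_z$, then $A_{v,z}=A_{v',z}$ for
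some $v'\in B(y')$. Each of these at most $b$ equalities fails at $z_0$, and so holds for at most
$\alpha|C|$ points of~$C$.
\end{proof}

From now on $\alpha=n^{-1/r^2}$ and $\eta=b\alpha$. Fix an $\alpha$-irreducible set $C$ with
$|C|\ge\alpha^{r-1}n$. For $\omega\in X^2$ and $z\in X$ put
$$
\pi(\omega)=\frac{|\{w\in C:\ \omega\in e_w\}|}{|C|},\qquad
\Omega=\{\omega:\ \pi(\omega)>\eta\},\qquad
h(z)=\frac1n\sum_{\omega\in\Omega\setminus f_z}\pi(\omega).
$$
By \eqref{ef} and Lemma~\ref{irr} we have $\Omega\subset f_z$ for every $z\in C$. Hence
\begin{equation}\label{Omega}
|\Omega|\le nL,\qquad h(z)=0\ \text{ for }z\in C.
\end{equation}
We want to spread the smallness of $h$ from $C$ to a set of points whose columns span the column
space. The next two lemmas control $h$ along one basis relation and under linear combinations.

\begin{lemma}\label{step}
There is $t\in S\setminus\{\Delta\}$ such that $h(z')\le h(z)+3\eta L$ for all $(z,z')\in t$.
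\end{lemma}

\begin{proof}
Put
$$
\kappa(w,z)=\frac{|e_w\cap f_z|}{n},\qquad
\delta(z,z')=\frac1n\sum_{w\in X}|\kappa(w,z)-\kappa(w,z')|.
$$
Whether $(y,y')\in e_w\cap f_z$ depends only on the four relations $s(y,w)$, $s(y,z)$, $s(y',w)$
and $s(y',z)$. So $\kappa$ is invariant by \eqref{bij}, and then so is~$\delta$.

By Lemma~\ref{irr} there is an $\alpha^r$-irreducible set $D$ with
$|D|\ge\alpha^{r(r-1)}n=n^{1/r}>1$. Choose uniformly at random an ordered pair of distinct points
$z,z'\in D$. Each of $z,z'$ is uniformly distributed on~$D$. By Lemma~\ref{irr}, any fixed
$\omega$ lies in the symmetric difference $f_z\ominus f_{z'}$ with probability at most
$2b\alpha^r$. Since
$$
\delta(z,z')\le\frac1{n^2}\sum_{w\in X}|e_w\cap(f_z\ominus f_{z'})|
$$
and $|e_w|\le nL$, the expectation of $\delta(z,z')$ is at most $2bL\alpha^r$. By invariance there
is a relation $t\in S\setminus\{\Delta\}$ such that $\delta\le2bL\alpha^r$ on the whole of~$t$.

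Now consider the function
$$
g(z)=\frac1{|C|}\sum_{w\in C}\kappa(w,z)=\frac1n\sum_{\omega\in f_z}\pi(\omega).
$$
For $(z,z')\in t$ we have
$$
|g(z)-g(z')|\le\frac{n}{|C|}\,\delta(z,z')\le2bL\alpha=2\eta L.
$$
On the other hand, put $g_0=\frac1n\sum_{\omega\in\Omega}\pi(\omega)$. Then $g(z)+h(z)-g_0$ is the
contribution of $f_z\setminus\Omega$ to $g(z)$. By \eqref{ef} it lies between $0$ and $\eta L$ for
every~$z$. The two estimates together prove the lemma.
\end{proof}

\begin{lemma}\label{span}
If the column of $z$ is a linear combination of the columns of $z_1,\dots,z_j$, then
$$
h(z)\le b^3\bigl(h(z_1)+\dots+h(z_j)\bigr)+b\eta L.
$$
\end{lemma}

\begin{proof}
By \eqref{Omega}, the pairs with $\pi(\omega)\le b\eta$ contribute at most $b\eta L$ to $h(z)$. Let
$\omega=(y,y')\in\Omega\setminus f_z$ and $\pi(\omega)>b\eta$. We claim that there is a pair
$(v,v')\in B(y)\times B(y')$ such that
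\begin{equation}\label{shift}
A_{v,z}\ne A_{v',z},\qquad\pi(v,v')\ge\pi(\omega)/b.
\end{equation}
If $A_{y,z}\ne A_{y',z}$, take $(v,v')=\omega$. Otherwise, since the claim is symmetric in $y$
and~$y'$, we may assume that $A_{v,z}\notin T(y',z)$ for some $v\in B(y)$. Whenever
$\omega\in e_w$, formula \eqref{bij} gives a point $v'$ with $s(y',v')=s(y,v)$ and
$s(v',w)=s(v,w)$. Then $v'\in B(y')$ and $(v,v')\in e_w$. Therefore
$\sum_{v'\in B(y')}\pi(v,v')\ge\pi(\omega)$, and the largest term of this sum gives
\eqref{shift}.

The second condition in \eqref{shift} shows that $(v,v')\in\Omega$. The first one implies that
$A_{v,z_i}\ne A_{v',z_i}$ for some $i$, and so $(v,v')\in\Omega\setminus f_{z_i}$. A point lies in
$B(y)$ for at most $b$ points $y$, so each pair $(v,v')$ arises from at most $b^2$
pairs~$\omega$. It remains to sum the inequalities $\pi(\omega)\le b\,\pi(v,v')$.
\end{proof}

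\begin{proof}[Proof of Theorem~\ref{indist}]
We choose points $z_1,\dots,z_r$ with linearly independent columns, and write
$\sigma_j=h(z_1)+\dots+h(z_j)$. Take $z_1\in C$, so that $\sigma_1=0$. Suppose that
$z_1,\dots,z_j$ are chosen and $j<r$. The points whose columns lie in the span of the chosen
columns form a nonempty proper subset $Z$ of~$X$. Let $t$ be as in Lemma~\ref{step}. By
Lemma~\ref{basic} there is $(z,z_{j+1})\in t$ with $z\in Z$ and $z_{j+1}\notin Z$.
Lemmas~\ref{step} and~\ref{span} give
$$
h(z_{j+1})\le b^3\sigma_j+(b+3)\eta L\le b^3(\sigma_j+\eta L),
$$
because $b\ge2$. Thus $\sigma_{j+1}+\eta L\le b^4(\sigma_j+\eta L)$, and so
\begin{equation}\label{sigma}
\sigma_r+\eta L\le b^{4r-4}\eta L=b^{4r-3}L\alpha.
\end{equation}

The number of points $w$ with $\omega\in e_w$ is an invariant function of $\omega$. Let
$u\in S\setminus\{\Delta\}$ be a relation on which it equals~$c$. The number
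$|u\cap e_w|=\sum_{s\in S}d_s\,c_{u,s}^s$ does not depend on $w$, so by double counting it is
$|u|c/n$. Averaging over $w\in C$ we get
$$
\sum_{\omega\in u}\pi(\omega)=|u|\,c/n.
$$
The pairs in $u\setminus\Omega$ contribute at most $\eta|u|$ to this sum. If $(y,y')\in u$, then
the rows of $y$ and $y'$ are distinct. They must differ in the column of some $z_i$, and then
$(y,y')\notin f_{z_i}$. Hence the pairs in $u\cap\Omega$ contribute at most
$n\sigma_r\le|u|\sigma_r$. Thus $c/n\le\eta+\sigma_r$, and the theorem follows from
\eqref{sigma}.
\end{proof}

\section{Automorphisms of a large primitive scheme}\label{sec:aut}

It is known that a small indistinguishing number forces schurity and separability. For criteria
of this kind see Chen and Ponomarenko \cite{CP17}, and also \cite[Section~5]{P20}, where
separability is obtained with a better constant than ours. We include a short proof of the
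version we need.

\begin{lemma}\label{schur}
A scheme with $n>25\,c\,d_{\max}^2$ is schurian and separable.
\end{lemma}

\begin{proof}
Let $\varphi$ be an algebraic isomorphism from $(X,S)$ to a scheme $(X',S')$. Call a map $f$ from a
subset of $X$ to $X'$ {\em admissible} if $(f(y),f(z))\in s(y,z)^\varphi$ for all $y,z$ in its
domain. An admissible map on $X$ is an isomorphism inducing~$\varphi$. So it suffices to show that
every admissible map on one or two points extends to~$X$. This gives separability, and for the
identity $\varphi$ it gives schurity. Below, all extensions are meant to be admissible. Since
$\varphi$ preserves intersection numbers, an admissible map on at most two points extends to any
further point.

Fix $x\in X$. For $y,z\in X$ let $Y(y,z)$ be the set of ends of the paths from $x$ whose two steps
lie in $s(x,y)$ and $s(y,z)$ respectively. It contains $z$ and has at most $d_{\max}^2$ points.
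Call $w$ {\em generic} for a set $Z\ni x$ if, for all $y,z\in Z$, it distinguishes $z$ from every
other point of $Y(y,z)$. Equivalently,
\begin{equation}\label{generic}
\sum_u c_{u,\,s(z,w)}^{s(x,w)}=1,\qquad y,z\in Z,
\end{equation}
where $u$ runs over the basis relations with $c_{s(x,y),\,s(y,z)}^u>0$. At most
$|Z|^2d_{\max}^2c$ points are not generic for $Z$. So generic points exist when $|Z|\le5$.
\medskip

(a) {\em If $w$ is generic for $Z$, then an admissible map $f$ on $\{x,w\}$ has a unique extension
to $Z\cup\{w\}$.}

By \eqref{generic} with $y=x$, for each $z\in Z$ there is a unique point $f(z)$ in the prescribed
relations to $f(x)$ and $f(w)$. Let $y,z\in Z$. Extend the restriction of $f$ to $\{y,w\}$ to the
point $z$, and let $z'$ be the image of~$z$. Both $z'$ and $f(z)$ are ends of paths from $f(x)$
with steps in $s(x,y)^\varphi$ and $s(y,z)^\varphi$. Both are in the relation $s(z,w)^\varphi$
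to $f(w)$. As $\varphi$ preserves the sum \eqref{generic}, we get $z'=f(z)$. So $f$ is admissible.
\medskip

Fix a point $y_0$ such that $t=s(x,y_0)$ has valency $d_{\max}$.
\medskip

(b) {\em If $x,y_0\in Z$ and $w$ is generic for $Z$, then an admissible map on $\{x,y_0\}$ has a
unique extension to $Z\cup\{w\}$.}

Put $u=s(x,w)$ and $v=s(w,y_0)$. Then $c_{t,v^*}^u=1$ by \eqref{generic}, and so
$d_t\,c_{u,v}^t=d_u\,c_{t,v^*}^u\le d_t$. Hence $c_{u,v}^t=1$. So the map has a unique extension to
$w$, and (a) applies.
\medskip

Let $f$ be admissible on $\{x,y_0\}$. For $z\in X$ choose $w$ generic for $\{x,y_0,z\}$, and let
$\bar f(z)$ be the image of $z$ under the extension given by~(b). Suppose that $w_1,w_2$ are two
such choices. Using a point generic for $\{x,y_0,z,w_1,w_2\}$ we extend $f$ to this set. By
uniqueness, this extension restricts to the extensions defined by $w_1$ and by~$w_2$. So
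$\bar f(z)$ does not depend on~$w$. For any $z_1,z_2$ we may now compute $\bar f(z_1)$ and
$\bar f(z_2)$ with one point generic for $\{x,y_0,z_1,z_2\}$. This shows that $\bar f$ is
admissible on~$X$.

Finally, let $f_0$ be admissible on $\{x,z\}$, and let $w$ be generic for $\{x,y_0,z\}$. Extend
$f_0$ to $w$, restrict to $\{x,w\}$, and extend by (a) to a map $f_1$ on $\{x,y_0,z,w\}$. By
uniqueness in (a) we have $f_1(z)=f_0(z)$. If $f$ is the restriction of $f_1$ to $\{x,y_0\}$,
then $\bar f$ extends~$f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
Let $n>(k+1)^{5r^5}$, and take $A\in FS\setminus FJ$ of rank~$r$. If $r=1$, then by
Lemma~\ref{basic} any two rows of $A$ differ in every column, and so $c=0$. If $r\ge2$, then
statement~(1), Theorem~\ref{indist} and the inequality $25<(k+1)^5$ give
$$
25\,c\,d_{\max}^2\le(k+1)^{5+r(4r-3)+3r^3}\,n^{1-1/r^2}\le(k+1)^{5r^3}\,n^{1-1/r^2}<n.
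$$
In both cases the scheme is schurian and separable by Lemma~\ref{schur}. Its automorphism group
is then primitive, and it embeds in $\GL_r(F)$ by Lemma~\ref{basic}.
\end{proof}

To identify the group we use the following standard observation.

\begin{lemma}\label{monomial}
Let $G$ be a primitive permutation group that embeds in $\GL_r(F)$. Suppose that $G$ has a
nontrivial abelian normal subgroup $V$ whose order is nonzero in~$F$. Then the scheme of $G$ is
$r$-monomial of order $|V|$.
\end{lemma}

\begin{proof}
By primitivity, $V$ is regular, elementary abelian and equal to its centralizer. Over the algebraic
closure of $F$ it is diagonalizable. So we obtain a set of at most $r$ linear characters of $V$
whose kernels intersect trivially. Hence $V$ has rank at most~$r$. The group $G$ permutes these
characters, and an element fixing all of them centralizes~$V$. Thus $G/V$ embeds in $\sym(r)$.
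\end{proof}

\begin{proof}[Proof of Corollary~\ref{LP}]
By \cite[Theorem~0.2]{LP11} there is a number $j(r)$, depending on $r$ only, such that every finite
group $G\le\GL_r(F)$ has normal subgroups $G_3\le G_2\le G_1$ with the following properties:
$|G:G_1|\le j(r)$; the group $G_1/G_2$ is a (possibly empty) direct product of simple groups of Lie
type in characteristic~$p$; the group $G_2/G_3$ is abelian of order prime to~$p$; and $G_3$ is a
$p$-group.

Put $\gamma(r)=\max\{5r^5,\log_2j(r)\}$. By Theorem~\ref{main}, $(X,S)$ is the scheme of a
primitive group $G\le\GL_r(F)$. Since $|G|\ge n>j(r)$, we have $G_1\ne1$. If $G_3\ne1$, then its
center is a nontrivial abelian normal $p$-subgroup of $G$, and (2) holds. If $G_3=1$ and
$G_2\ne1$, then (1) holds by Lemma~\ref{monomial}. If $G_2=1$, then $G_1$ is the subgroup required
in~(3).
\end{proof}

\section{Lifting matrix rank to characteristic zero}\label{sec:lift}

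When $FS$ is not semisimple, a matrix of small rank may lie in its radical, and lifting of
idempotents is of no use. We lift a Hadamard power of the matrix instead. The lift has small rank
modulo a high power of $p$, and the usual comparison of eigenvalues with minors then yields an
eigenvalue of small multiplicity.

\begin{proof}[Proof of Theorem~\ref{lift}]
Let $A=\sum_s\lambda_sA_s$ be a matrix of rank $r$ in $FS\setminus FJ$. Choose $t\in S$ with
$\lambda_t\ne\lambda_\Delta$. The elements $\lambda_s$ and $(\lambda_t-\lambda_\Delta)^{-1}$
generate a ring whose quotient by a maximal ideal is a finite field. Passing to this quotient does
not increase the rank. So we may assume that $A\in\F_qS$, $\rk(A)\le r$ and
$\lambda_t\ne\lambda_\Delta$, where $q$ is a power of~$p$.

Let $R\subset\C$ be the ring of integers of the $(q-1)$th cyclotomic field, and let $\fP$ be a
prime ideal of $R$ above~$p$. Then $R/\fP\cong\F_q$ and $p$ is unramified. Extend the $\fP$-adic
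valuation to a valuation $\nu$ of the field of algebraic numbers, so that $\nu(p)=1$.

We lift $A$ to $\Mat_X(R)$ in two ways. Lifting each $\lambda_s$ to $\mu_s\in R$, we get a matrix
$A_1=\sum_s\mu_sA_s\in\C S$. Writing $A$ as a product of an $n\times r$ and an $r\times n$ matrix
and lifting the factors, we get a matrix $A_2$ of rank at most~$r$. Let $H_i$ be obtained from
$A_i$ by raising every entry to the power~$p^a$. Since $A_1\equiv A_2\pmod{\fP}$, we have
$$
H_1\in\C S,\qquad H_1\equiv H_2\pmod{\fP^{a+1}},\qquad \rk(H_2)\le N=\binom{p^a+r-1}{r-1}.
$$
The last inequality holds because $N$ is the number of monomials of degree $p^a$ in $r$ variables.
Put $D_i=H_i(A_{t^*}-d_tI)$. Then $D_1\in\C S$, $D_1J=0$ and
$$
\tr(D_1)=n\,d_t\bigl(\mu_t^{p^a}-\mu_\Delta^{p^a}\bigr).
$$
The last factor is not in $\fP$, and $n\,d_t=|t|$. Therefore $\nu(\tr(D_1))\le a$.

Let $\theta$ be an eigenvalue of $D_1$ of least valuation. Then $\nu(\theta)\le a$, and in
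particular $\theta\ne0$. Let $m$ be the number of eigenvalues of valuation $\nu(\theta)$, counted
with algebraic multiplicity. In the $m$th elementary symmetric function $\varepsilon$ of the
eigenvalues, exactly one term has least valuation. Hence $\nu(\varepsilon)=m\nu(\theta)\le ma$.

On the other hand, $\varepsilon$ is the sum of the principal minors of order $m$ of the matrix
$D_1=D_2+(D_1-D_2)$. Expand such a minor by linearity in its columns. Since $\rk(D_2)\le N$, a
nonzero term takes at most $N$ columns from $D_2$, and the entries of its other columns lie in
$\fP^{a+1}$. So $\nu(\varepsilon)\ge(a+1)(m-N)$. The two estimates give $m\le(a+1)N=M$.

Let $E$ be the spectral projection of $D_1$ onto the generalized eigenspace of~$\theta$. It is a
polynomial in $D_1$ without constant term. Thus $E\in\C S$, $E\ne0$ and $EJ=0$, whence
$E\notin\C J$. It follows that $m_{\min}\le\rk(E)\le m\le M$.
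\end{proof}

That a small multiplicity of a primitive scheme forces a small valency was proved by Evdokimov and
Ponomarenko \cite{EP97}. We recall the packing argument.

\begin{lemma}\label{packing}
A primitive scheme has a nonreflexive basis relation whose valency $k$ satisfies
$k+1\le9^{m_{\min}}$.
\end{lemma}

\begin{proof}
Take $E\in\C S\setminus\C J$ of rank $m_{\min}$. By Lemma~\ref{basic} its columns are distinct
points of a Euclidean space of real dimension $2m_{\min}$. The distance between them is an
invariant function. Let $\delta$ be its least nonzero value, attained on a basis relation of
valency~$k$. The open balls of radius $\delta/2$ centered at one point and at its $k$ neighbours
are disjoint, and they lie in a ball of radius $3\delta/2$. Comparing volumes, we get
$k+1\le3^{2m_{\min}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BF}]
Suppose that $n>3^{M(10r^5+3M)}$. By Theorem~\ref{lift} and Lemma~\ref{packing} there is a
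nonreflexive basis relation of valency $k$ with $k+1\le9^M$. Then $n>(k+1)^{5r^5}$. By
Theorem~\ref{main}, $(X,S)$ is the scheme of the primitive group $G=\Aut(X,S)$. By
Lemma~\ref{basic} this group embeds both in $\GL_r(F)$ and in $\GL_M(\C)$.

By Jordan's theorem, in the explicit form given in \cite{M26}, a finite subgroup of $\GL_M(\C)$ has
an abelian normal subgroup of index at most $25^{M^2}$. Since $|G|\ge n>27^{M^2}$, the group $G$
has a nontrivial abelian normal subgroup~$V$. By primitivity $|V|=n$ is a prime power. It is not a
power of~$p$. Indeed, for $r\ge2$ this would give $n\le p^a\le M$, and for $r=1$ the group $V$
embeds in $F^\times$. Lemma~\ref{monomial} now completes the proof.
\end{proof}

\section{Non-schurian schemes of bounded modular rank}\label{sec:example}

Here we verify Example~\ref{nonschurian}. The function $f$ is of Maiorana--McFarland type, and the
construction of schemes from level sets of such functions is known; see \cite{WFWY}. What we need
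in addition is the bound on the rank and non-schurity.

Let $\psi$ be a nontrivial additive character of $\F_q$. As $q\equiv2\pmod3$, every element of
$\F_q$ has a unique cube root. Put $f^*(\xi,\zeta)=\zeta_1\xi_1^{1/3}+\zeta_2\xi_2^{1/3}$ for
$\xi,\zeta\in\F_q^2$. Summing first over $x$, we find that for $\mu\ne0$
\begin{equation}\label{fourier}
\sum_{x,y\in\F_q^2}\psi\bigl(\mu f(x,y)+\xi\cdot x+\zeta\cdot y\bigr)
=q^2\,\psi\bigl(-\mu^{-1/3}f^*(\xi,\zeta)\bigr).
\end{equation}
Let $\mathcal A(f)$ be the complex span of the indicator of $\{0\}$ and the functions
$\psi(\mu f)$, $\mu\in\F_q$. It consists of the functions that are constant on each set
$X_\lambda=\{v\ne0:f(v)=\lambda\}$. By \eqref{fourier} the Fourier transform maps $\mathcal A(f)$
onto $\mathcal A(f^*)$, which is closed under pointwise multiplication. So $\mathcal A(f)$ is closed
under convolution. Since $f(-v)=f(v)$, we obtain a symmetric scheme.

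Formula \eqref{fourier} also gives $|X_0|=q^3+q^2-q-1$ and $|X_\lambda|=q^3-q$ for $\lambda\ne0$.
It further shows that the sum of a nontrivial character of $X$ over any $X_\lambda$ has absolute
value at most $q^2-q+1<|X_\lambda|$. Hence every $X_\lambda$ generates the group $X$, and the scheme
is primitive.

The matrix $(f(u-v))_{u,v}$ lies in $\F_qS\setminus\F_qJ$. Its column space $U$ is spanned by the
translates of~$f$. The characteristic is at least $5$, so $U$ has the basis
$$
f,\quad1,\quad y_i,\ y_i^2,\ y_i^3,\ x_i,\ x_iy_i,\ x_iy_i^2\qquad(i=1,2).
$$
Thus $\rk_{\min}(\F_q,S)\le14$.

The automorphism group preserves $U$, and hence it preserves the set $U_0=\{g\in U:g^2\in U\}$.
The polynomials involved have degree at most $6<q$ in each variable, so we may treat them formally.
If $g\in U_0$, then $\deg g\le2$. In fact $\deg g\le1$, because no nonzero multiple of $f$ is a
square. No element of $U$ contains any of the monomials $x_1^2$, $x_2^2$, $y_1y_2$. It follows that
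$U_0=\langle1,y_1\rangle\cup\langle1,y_2\rangle$. So the automorphism group preserves the partition
of $X$ by the value of $(y_1,y_2)$. The group is imprimitive while the scheme is primitive, and
therefore the scheme is not schurian.

\begin{remark}
The exponentiation of this scheme by $\sym(j)$ is again primitive and non-schurian \cite{EP99}. It
has order $q^{4j}$, it has valencies $j(q^3-q)$ and $(q^3-q)^j$, and its minimal rank over $\F_q$ is
at most $14j$. Letting $q$ grow, we see that neither exponent in Theorem~\ref{main} can be replaced
by a function that is $o(r)$.
\end{remark}

\section*{Appendix: Association schemes}

A {\em scheme} is a pair $(X,S)$, where $X$ is a finite set and $S$ is a partition of $X^2$ into
{\em basis relations} with three properties: $\Delta\in S$; if $s\in S$, then $s^*\in S$; and for
$u,v,t\in S$ the {\em intersection number}
$$
c_{u,v}^t=|\{y\in X:\ (x,y)\in u,\ (y,z)\in v\}|
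$$
is the same for all $(x,z)\in t$. The {\em order} of the scheme is $|X|$. In each relation
$s\in S^*$ all in-degrees and out-degrees are equal to one number $d_s$, its {\em valency}. Thus
$|s|=|X|d_s$. A {\em nontrivial valency} is the valency of a basis relation other than~$\Delta$.
Counting triangles gives $d_t\,c_{u,v}^t=d_u\,c_{t,v^*}^u$. A scheme with at least two points is
{\em primitive} if $\Delta$ and $X^2$ are the only equivalence relations in~$S^*$.
\medskip

The {\em adjacency algebra} $FS$ is the span of the matrices $A_s$, $s\in S$, in the full matrix
algebra $\Mat_X(F)$. The algebra $\C S$ is semisimple, and $\C J$ is its {\em principal} simple
component. The {\em multiplicity} of an irreducible representation is the number of times it occurs
in the natural module $\C^X$. A matrix with nonzero image in a representation of multiplicity $m$
has rank at least $m$, and a primitive idempotent of the corresponding component has rank
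exactly~$m$. Hence $\rk_{\min}(\C,S)=m_{\min}$.
\medskip

The group $\Aut(X,S)$ consists of the permutations of $X$ that preserve every basis relation. The
orbits on $X^2$ of a transitive group $G\le\sym(X)$ form the {\em scheme of $G$}, which is primitive
exactly when $G$ is. Schemes of this form are called {\em schurian}. An {\em algebraic isomorphism}
from $(X,S)$ to $(X',S')$ is a bijection $S\to S'$ that preserves intersection numbers. It also
preserves the diagonal, transposition and valencies, so that $|X|=|X'|$. A scheme is
{\em separable} if every algebraic isomorphism from it is induced by a bijection of points. Such a
scheme is determined up to isomorphism by its intersection numbers.

\end{document}
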